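\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bl}{\mathbf l}
\DeclareMathOperator{\conv}{conv}

\title{\bfseries Emulating networks of any size and topology\\ with Fourier Neural Operators: optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier Neural Operator (FNO) has been observed to reproduce the response of FitzHugh-Nagumo networks with an accuracy that does not deteriorate as they grow. The evidence is numerical. It covers two random graph models with up to 2000 nodes, one scaling of the coupling, and square-wave stimuli. We prove size independence for every weighted directed graph, every coupling strength and all bounded stimuli. On a fixed time interval, an FNO with $\eta^{-1-o(1)}$ parameters attains uniform error $\eta$, with constants that do not depend on the network. The exponent $1$ is optimal already for an isolated neuron. We also show that the response of an unknown network can be learned from $n$ noisy observations, by a convex program, with mean squared error $n^{-3/4+o(1)}$. No estimator achieves a better exponent over the same class.
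\end{abstract}

\section{Introduction}

Operator Learning replaces the repeated integration of a differential equation by one trained map from input functions to solutions. A widely used architecture is the Fourier Neural Operator (FNO) \cite{Li}, which can approximate continuous operators on compact sets \cite{KLM}. Universality gives no control on cost, and the number of parameters may grow exponentially in a power of the inverse accuracy $1/\eta$ \cite{LS}. In practice, FNOs learn the response of isolated excitable cells well \cite{CGP}. Poccianti and Fanelli \cite{PF} recently moved to diffusively coupled FitzHugh-Nagumo (FHN) networks, stimulated at one node and observed at another. They used Erd\H{o}s-R\'enyi and Barab\'asi-Albert graphs with $N\le2000$ nodes, coupling $\sigma=0.1N$ and square-wave currents, and found no significant trend of the test error with $N$.

The available theory does not explain this finding. Most quantitative bounds are obtained by letting the neural operator imitate a solver. Examples are Picard iteration for parabolic equations and reaction-diffusion systems \cite{FTO,FOW}, and spectral schemes for dissipative equations on the torus \cite{KLM,CSW}. The closest result is that of Zenner, Rupp and Schuster \cite{ZRS} for controlled ordinary differential equations with $n_y$ states and $n_u$ controls. For $H^2$ controls and a vector field of smoothness $r$ that satisfies a smallness condition, they obtain discretized FNOs of size $\eta^{-1-(1+n_y+n_u)/(2r-2)}$, up to logarithms. Their vector fields are more general than ours. In a network, however, $n_y$ grows with $N$ and the vector field grows with $\sigma$, so no uniform bound follows. A second approach uses holomorphy \cite{CD,HSZ}. It turns a decay $n^{-r}$ of the Kolmogorov widths of the input set into any rate below $r-1$. The integrals of bounded currents have $r=1$, so this gives no rate here.

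In this work we determine the cost of emulation uniformly over all networks. An FNO of size $\eta^{-1-o(1)}$ suffices for every network and all bounded currents (Theorem~\ref{thm:main}), while a single neuron already requires size of order $\eta^{-1}$ (Theorem~\ref{thm:lower}). At the level of exponents, then, an arbitrary network is no harder to emulate than one of its nodes. The hidden layers can be the same for all networks. Fitting only the last layer achieves the optimal learning rate $n^{-3/4+o(1)}$ (Theorem~\ref{thm:learn}).

The proof never approximates the state of the network. Diffusion on a graph is a Markov semigroup, a property that also underlies dimension-robust bounds for semilinear heat equations \cite{HJKN}. We use it to expand the response, around any trajectory, in a Volterra series whose kernels are measures as in Boyd, Chua and Desoer \cite{BCD}. Their total variation is bounded independently of the network, and this is what avoids the loss of one order in the holomorphic approach. We localize by a finite covering, as in \cite{CD}, and truncate on a hyperbolic cross \cite{DTU}. Coarse-grained Volterra kernels and $\ell^1$-constrained Volterra regression have been used in system identification \cite{SH,SMWB}. That an FNO needs only its zeroth mode to be universal is due to Lanthaler, Li and Stuart \cite{LLS}.

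Section~\ref{sec:model} introduces the model and Section~\ref{sec:fno} the architecture. Section~\ref{sec:approx} contains the approximation results, moving from one neuron to arbitrary networks. Section~\ref{sec:learn} deals with learning from data, and Section~\ref{sec:concl} sums up. Two technical proofs are given in the appendices.

\section{The networked FitzHugh-Nagumo model}
\label{sec:model}

Fix positive parameters $b,c,\beta,\delta,\epsilon,\gamma$ and put $f(V)=bV(V-\beta)(\delta-V)$. A \emph{network} consists of a finite set $\mathcal V$ of nodes, weights $A_{ij}\ge0$, a coupling strength $\sigma\ge0$, an input node and an output node. As in \cite{PF}, the input node receives no feedback: $A_{\inn,j}=0$ for all $j$. Nothing else is assumed about the graph. With the Laplacian $(\mathbf LV)_i=\sum_jA_{ij}(V_i-V_j)$, the dynamics is
\begin{equation}\label{eq:fhn}
\begin{aligned}
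\dot V_i&=f(V_i)-cw_i+I(t)\mathbf 1_{\{i=\inn\}}-\sigma(\mathbf LV)_i,\\
\dot w_i&=\epsilon(V_i-\gamma w_i),\qquad V_i(0)=w_i(0)=0 .
\end{aligned}
\end{equation}
The case $\out=\inn$ is the isolated neuron.

Fix $T,M>0$ and let $\mathcal I$ be the set of all measurable currents $I:[0,T]\to[-M,M]$. The \emph{response} of a network is the function
\[
G(I,t)=V_\out(t),\qquad (I,t)\in\mathcal X=\mathcal I\times[0,T].
\]
We write $\mathfrak G$ for the set of responses of all networks, and $\|\cdot\|$ for the supremum norm. The letter $C$ denotes constants that may change from line to line. They depend on the six parameters, on $T$ and $M$, and on an exponent $\theta$ where one appears. \emph{They never depend on the network.}

\subsection{From the graph to a distribution of delays}

Let $u(t)=\int_0^tI(s)\,ds$, with $u(t)=0$ for $t<0$, and let $P(t)=e^{-t\sigma\mathbf L}$.

\begin{lemma}\label{lem:mild}
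There is $R\ge1$, independent of the network and of $I\in\mathcal I$, such that the solution of \eqref{eq:fhn} exists on $[0,T]$ and satisfies $|V_i|\le R$. The matrices $P(t)$ are stochastic. There are nonnegative measures $\mu_i$ on $[0,\infty)$ with $\mu_i([0,t])=P_{i,\inn}(t)\le1$, and
\begin{equation}\label{eq:mild}
\begin{aligned}
V_i(t)&=(\mu_i*u)(t)+\sum_j\int_0^tP_{ij}(t-s)\big[f(V_j(s))-cw_j(s)\big]\,ds,\\
w_j(s)&=\epsilon\int_0^se^{-\epsilon\gamma(s-s')}V_j(s')\,ds' .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The formula for $w_j$ follows by variation of constants and gives $|w_j(s)|\le\gamma^{-1}\sup_{s'\le s}|V_j(s')|$. Since $f(V)\sim-bV^3$, we can choose $R\ge1$ with $\pm f(\pm R)+cR/\gamma+M<0$ for both signs. Suppose that $t_*$ is the first time at which some $|V_i|$ equals $R$, say $V_i(t_*)=R$. Then $-\sigma(\mathbf LV)_i\le0$ at $t_*$. All terms of \eqref{eq:fhn} except $I$ are continuous, so $\dot V_i<0$ almost everywhere near $t_*$, a contradiction. The case $V_i(t_*)=-R$ is symmetric. This proves the bound and global existence.

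The matrix $-\sigma\mathbf L$ has nonnegative off-diagonal entries and zero row sums, so $P(t)$ is stochastic. Its input row vanishes. Hence $P_{\inn,\inn}\equiv1$ and $P_{i,\inn}(t+s)\ge P_{i,\inn}(t)$, so $\mu_i$ is well defined. By Fubini's theorem $\int_0^tP_{i,\inn}(t-s)I(s)\,ds=(\mu_i*u)(t)$. Duhamel's formula now gives \eqref{eq:mild}.
\end{proof}

The measure $\mu_i$ is the law of the time that the random walk with generator $-\sigma\mathbf L$ takes to go from $i$ to the input node. Throughout we put
\[
\Lambda=\frac c\gamma+\sum_{m=1}^3\max_{|V|\le R}|f^{(m)}(V)| .
\]

\section{Operator Learning with the Fourier Neural Operator}
\label{sec:fno}

An FNO $\Psi$ of depth $L$, width $d$ and cut-off $K\ge0$ acts in three stages.
\begin{enumerate}
\item \textbf{Lifting:} $v_0(t)\in\R^d$ is an affine function of $(I(t),t)$. As usual, the time coordinate is supplied as an input channel.
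\item \textbf{Fourier layers:} for $\ell=0,\dots,L-1$,
\[
v_{\ell+1}(t)=\mathrm{ReLU}\Big(W_\ell v_\ell(t)+b_\ell+\sum_{|k|\le K}R_{\ell,k}\,\hat v_\ell(k)\,e^{2\pi\mathrm ikt/T}\Big),
\]
where $\hat v(k)=T^{-1}\int_0^Tv(s)e^{-2\pi\mathrm iks/T}ds$ and $R_{\ell,-k}=\overline{R_{\ell,k}}$.
\item \textbf{Projection:} $\Psi(I,t)$ is an affine function of $v_L(t)$.
\end{enumerate}
Our constructions use only the mode $k=0$, so they apply to every $K$. Our lower bound allows arbitrary continuous pointwise maps in all three stages, including the additional multilayer perceptrons of \cite{PF}.

\section{FNO approximation of FHN systems on arbitrary network topologies}
\label{sec:approx}

The main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. Let $\theta>0$, $0<\eta<1/2$, $d\ge d_0$ and $K\ge0$. For every $G\in\mathfrak G$ there is an FNO $\Psi$ of width $d$, cut-off $K$ and depth
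\[
L\le C\Big(\log^3\frac1\eta+\frac{\eta^{-1-\theta}}d\Big),
\]
with at most $C\eta^{-1-\theta}$ nonzero parameters, such that
\[
\sup_{I\in\mathcal I}\ \sup_{0\le t\le T}|\Psi(I,t)-G(I,t)|\le\eta .
\]
If $d\ge C\eta^{-1-\theta}$, the lifting and all Fourier layers can be chosen independently of $G$.
\end{theorem}

We first show that the exponent cannot be lowered, and then prove the theorem.

\subsection{The minimal case: an isolated neuron}
\label{sec:single}

All our lower bounds use one family of pulse trains. Let $\tau=\min\{T,\Lambda^{-1}\log(9/8)\}$ and divide $[0,\tau]$ into $m$ equal cells. For $\zeta\in[-1,1]^m$, let $I_\zeta$ equal $M\zeta_j$ on the first quarter of cell $j$, $-M\zeta_j$ on its last quarter, and zero elsewhere. Call the middle half of a cell its \emph{plateau}, and put
\[
\alpha=\frac{M\tau}{4m}.
\]
The integral $u_\zeta$ of $I_\zeta$ equals $\alpha\zeta_j$ on plateau $j$, and $\|u_\zeta\|\le\alpha$.

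By \eqref{eq:mild}, the function $y(t)=\max_i\sup_{s\le t}|V_i(s)|$ satisfies $y(t)\le\alpha+\Lambda\int_0^ty$. Hence $y(t)\le\alpha e^{\Lambda t}$, and for every network
\begin{equation}\label{eq:pulse}
|G(I_\zeta,t)-(\mu_\out*u_\zeta)(t)|\le\alpha(e^{\Lambda\tau}-1)\le\alpha/8,\qquad 0\le t\le\tau .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $G$ be the response of the isolated neuron. Every FNO of depth $L\ge1$, width $d$ and cut-off $K$ satisfies
\[
\sup_{I\in\mathcal I}\|\Psi(I,\cdot)-G(I,\cdot)\|_{L^2(0,T)}\ge\frac{3M\tau^{3/2}}{64\,Ld(2K+1)} .
\]
The same holds on any graph whose nodes can all be reached from the input, once $\sigma$ is large enough in terms of the graph and of $Ld(2K+1)$.
\end{theorem}

\begin{proof}
We use the Borsuk-Ulam argument from the theory of nonlinear widths \cite{DHM}. Put $S=Ld(2K+1)$ and $m=2S$.

For the isolated neuron, $\mu_\out$ is the unit mass at $0$. In the second case the random walk is absorbed at the input almost surely, so $\mu_\out([0,t])\to1$ as $\sigma\to\infty$ for each $t>0$. Since $u_\zeta$ is $M$-Lipschitz, we get $\|\mu_\out*u_\zeta-u_\zeta\|\le\alpha/8$ for all $\zeta$ when $\sigma$ is large. In both cases \eqref{eq:pulse} gives
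\begin{equation}\label{eq:plateau}
|G(I_\zeta,t)-\alpha\zeta_j|\le\alpha/4\quad\text{on plateau }j .
\end{equation}

For a unit vector $y\in\R^{S+1}$, let $p_y$ be the polynomial of degree at most $S$ with coefficients $y$. At least $S$ of the values $p_y(1),\dots,p_y(2S)$ are nonzero. The $S$-th largest of their moduli is therefore positive. It is continuous in $y$, so it has a minimum $r>0$ on the sphere. Let $\zeta_j(y)$ be $p_y(j)/r$ clipped to $[-1,1]$. The map $y\mapsto\zeta(y)$ is continuous and odd, and at least $S$ coordinates of $\zeta(y)$ equal $\pm1$.

The coefficients $\hat v_\ell(k)$, for $\ell<L$ and $|k|\le K$, amount to $S$ real numbers. For the input $I_{\zeta(y)}$ they depend continuously on $y$. By the Borsuk-Ulam theorem there is $\zeta=\zeta(y)$ such that $I_\zeta$ and $I_{-\zeta}$ produce the same coefficients. Both currents vanish on the plateaus, so induction over the layers gives $\Psi(I_\zeta,t)=\Psi(I_{-\zeta},t)$ there.

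By \eqref{eq:plateau}, the two true responses differ by at least $3\alpha/2$ on $S$ plateaus, of total length $\tau/4$. One of the two $L^2$ errors is thus at least $\frac34\alpha\sqrt{\tau/4}=3M\tau^{3/2}/(64S)$.
\end{proof}

\subsection{The case of an arbitrary network}
\label{sec:general}

Let $\mathcal U$ be the set of integrals $u$ of currents in $\mathcal I$. For a given network, write $\Phi(u)=V_\out(T)$. The next proposition is proved in Appendix~\ref{app:volterra}.

\begin{proposition}\label{prop:volterra}
There is $\rho\in(0,1]$ with the following property. For every network and every $u^0\in\mathcal U$ there are real measures $\nu_k$ on $[0,T]^k$, of total variation at most $\rho^{-k}$, such that
\begin{equation}\label{eq:volterra}
\Phi(u^0+h)=\Phi(u^0)+\sum_{k\ge1}\int h(s_1)\cdots h(s_k)\,d\nu_k(s_1,\dots,s_k)
\end{equation}
whenever $u^0+h\in\mathcal U$ and $\|h\|\le\rho$.
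\end{proposition}

From it we build one dictionary in which all responses have rapidly decaying expansions.

\begin{theorem}\label{thm:dict}
Let $0<\theta<1/2$. There are finite sets $\mathcal D_0,\mathcal D_1,\dots$ of functions $\mathcal X\to[-1,1]$ and numbers $a_j>0$, with
\[
|\mathcal D_j|\le C2^{(1+\theta)j},\qquad a_j\le C2^{-(1-\theta)j},
\]
such that every $G\in\mathfrak G$ can be written as $G=\sum_{j\ge0}G_j$ with $G_j\in a_j\conv\mathcal D_j$.
\end{theorem}

\begin{proof}
\emph{Step 1: histories.} Given $I$, let $U$ be the $3T$-periodic function equal to $0$ on $[-T,0]$, to $u(s)$ on $[0,T]$ and to $u(2T-s)$ on $[T,2T]$. The \emph{history} of $(I,t)\in\mathcal X$ is the periodic function
\[
x(s)=U(s+t-T).
\]
On $[0,T]$ it is the integral of the current $I$ delayed by $T-t$. The system is autonomous and stays at rest until it is stimulated, so $G(I,t)=\Phi(x|_{[0,T]})$. Below, $h$ denotes a difference of two histories. It is $2M$-Lipschitz and $\|h\|\le2MT$. Its Fourier coefficients $\hat h(m)$ refer to the period $3T$.

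\emph{Step 2: frequency bands.} Let $\mathsf F_n$ be the Fej\'er kernel of degree $n-1$, which is nonnegative with mean one. Let $\Pi_n$ be convolution with the de la Vall\'ee Poussin kernel $2\mathsf F_{2n}-\mathsf F_n$. It has norm at most $3$. Its multipliers lie in $[0,1]$, equal $1$ for $|m|\le n$ and vanish for $|m|\ge2n$. Jackson's theorem for Lipschitz functions \cite[Ch.~7]{DL} gives $\|h-\Pi_nh\|\le C_1/n$, where $C_1\ge1$ depends only on $MT$.

Put $C_0=3C_1$ and $B=\max\{8,3C_0/\rho\}$. Choose an integer $J\ge1$ with
\[
B\sum_{l\ge J}2^{-\theta l}\le\tfrac12 .
\]
In particular $2^{-J}\le\rho$. A \emph{word} is a tuple $\bl=(l_1,\dots,l_k)$ of integers $l_i\ge J$, of any length $k\ge0$. We write $|\bl|=\sum_il_i$. Summing a geometric series in $k$ gives
\begin{equation}\label{eq:words}
\sum_{\bl}B^k2^{-\theta|\bl|}\le2,\qquad\text{hence}\qquad\sum_{|\bl|\le j}B^k\le2\cdot2^{\theta j}.
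\end{equation}
Let $\Delta_J=\Pi_{2^J}$ and $\Delta_l=\Pi_{2^l}-\Pi_{2^{l-1}}$ for $l>J$. Then $h=\sum_{l\ge J}\Delta_lh$, the degree of $\Delta_lh$ is less than $2^{l+1}$, and
\begin{equation}\label{eq:bands}
\|h\|\le2^{-J}\quad\Longrightarrow\quad\|\Delta_lh\|\le C_02^{-l}\quad\text{for all }l\ge J .
\end{equation}

With $n=2^{l+1}$, let $Z_l$ consist of $4n=8\cdot2^l$ equally spaced points of a period. For $z\in Z_l$ put $\lambda_{l,z}(s)=(4n)^{-1}(2\mathsf F_{2n}-\mathsf F_n)(s-z)$. Averaging over $Z_l$ computes the mean of any trigonometric polynomial of degree less than $4n$ exactly. Applying this to the convolution $\Pi_n\Delta_lh=\Delta_lh$ and to the two Fej\'er kernels gives
\begin{equation}\label{eq:sampling}
h(s)=\sum_{l\ge J}\sum_{z\in Z_l}(\Delta_lh)(z)\,\lambda_{l,z}(s),\qquad\sum_{z\in Z_l}|\lambda_{l,z}(s)|\le3 .
\end{equation}

\emph{Step 3: a partition of unity.} Fix an integer $n_0\ge2^{J+1}C_1$ and let
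\[
D(h)=\sum_{|m|<2n_0}\big(|\operatorname{Re}\hat h(m)|+|\operatorname{Im}\hat h(m)|\big).
\]
Then $\|h\|\le\|\Pi_{n_0}h\|+C_1/n_0\le D(h)+2^{-J-1}$. The seminorm $D$ involves finitely many bounded coefficients. So there are histories $x^1,\dots,x^Q$ such that every history $x$ has $D(x-x^p)\le2^{-J-2}$ for some $p$. Define
\begin{equation}\label{eq:chi}
\psi_p(x)=\min\big\{1,\max\{0,2-2^{J+2}D(x-x^p)\}\big\},\qquad
\chi_p=\max_{p'\le p}\psi_{p'}-\max_{p'<p}\psi_{p'},
\end{equation}
where an empty maximum is $0$. Then $0\le\chi_p\le\psi_p$ and $\sum_p\chi_p=1$ on histories. Moreover, $\chi_p(x)>0$ implies $\|x-x^p\|\le2^{-J}$.

\emph{Step 4: the dictionary.} For $p\le Q$, a word $\bl$ and points $z_i\in Z_{l_i}$, put
\begin{equation}\label{eq:atom}
\varphi_{p,\bl,\mathbf z}(I,t)=\chi_p(x)\prod_{i=1}^k\frac{2^{l_i}}{C_0}\,\big(\Delta_{l_i}(x-x^p)\big)(z_i).
\end{equation}
These functions do not depend on the network, and by \eqref{eq:bands} they are bounded by $1$. Let $\mathcal D_j$ consist of $0$ and all $\pm\varphi_{p,\bl,\mathbf z}$ with $|\bl|=j$. By \eqref{eq:words},
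\[
|\mathcal D_j|\le1+2Q\sum_{|\bl|=j}8^k2^j\le1+4Q\,2^{(1+\theta)j}.
\]

Now fix a network, and let $\nu_{p,k}$ be the measures of Proposition~\ref{prop:volterra} at $u^0=x^p|_{[0,T]}$. Where $\chi_p(x)>0$, the expansion \eqref{eq:volterra} applies to $h=x-x^p$. Insert \eqref{eq:sampling} in each factor, multiply by $\chi_p(x)$ and sum over $p$. This expresses $G$ as a series in the functions \eqref{eq:atom}. For $k\ge1$ the coefficient of $\varphi_{p,\bl,\mathbf z}$ is
\[
C_0^k\,2^{-|\bl|}\int\prod_{i=1}^k\lambda_{l_i,z_i}(s_i)\,d\nu_{p,k}.
\]
For the empty word it is $\Phi(x^p|_{[0,T]})\in[-R,R]$. By \eqref{eq:sampling} and \eqref{eq:words}, the moduli of all coefficients with $|\bl|=j$ add up to at most
\[
QR\sum_{|\bl|=j}(3C_0/\rho)^k2^{-j}\le2QR\,2^{-(1-\theta)j}=:a_j .
\]
Since $\sum_ja_j<\infty$, the series converges absolutely and may be grouped according to $j$. Since $\mathcal D_j$ is symmetric and contains $0$, the $j$-th group lies in $a_j\conv\mathcal D_j$.
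\end{proof}

For $q\ge1$ consider the polytope
\[
\mathcal C_q=\sum_{j=0}^qa_j\conv\mathcal D_j .
\]
Its elements are bounded by $C$. For every $G\in\mathfrak G$, the partial sum $G_{\le q}=\sum_{j\le q}G_j$ lies in $\mathcal C_q$ and
\begin{equation}\label{eq:tail}
\|G-G_{\le q}\|\le C2^{-(1-\theta)q}.
\end{equation}
Appendix~\ref{app:fno} realizes the elements of $\mathcal C_q$ by FNOs.

\begin{proposition}\label{prop:fno}
There is an absolute constant $d_0$ with the following property. For $q\ge1$, $d\ge d_0$ and $F\in\mathcal C_q$ there is an FNO $\Psi$ of width $d$ and cut-off $0$ with $\|\Psi-F\|\le2^{-q}$. Its depth is at most $Cq^3(1+2^{(1+\theta)q}/d)$, and it has at most $Cq^32^{(1+\theta)q}$ nonzero parameters. If $d\ge C2^{(1+\theta)q}$, only the projection depends on $F$, and it is linear in the coefficients of $F$ in the dictionary.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
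Choose $\theta'\in(0,1/2)$ with $(1+\theta')/(1-\theta')<1+\theta$, and use the dictionary for $\theta'$. Let $q\ge1$ be the least integer for which the bound in \eqref{eq:tail} plus $2^{-q}$ is at most $\eta$. Then $q\le C\log(1/\eta)$ and $q^32^{(1+\theta')q}\le C\eta^{-1-\theta}$. Apply Proposition~\ref{prop:fno} to $G_{\le q}$.
\end{proof}

The kinetics enter this proof only through $R$ and $\Lambda$. The theorem therefore remains true if the six parameters vary from node to node within a fixed compact subset of $(0,\infty)^6$.

\subsection{The case of parallel delay lines}

Theorem~\ref{thm:lower} concerns one architecture. To obtain lower bounds for every method, we construct many networks with different responses.

\begin{lemma}\label{lem:lines}
For every $m$ there are $G^1,\dots,G^m\in\mathfrak G$ such that
\[
G^j(I_\zeta,\tau)=\alpha\big(\zeta_j+e_j(\zeta)\big),\qquad|e_j(\zeta)|\le\tfrac14\quad\text{for all }\zeta\in[-1,1]^m .
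\]
For each $\omega\in\{\pm1\}^m$, the function $H_\omega=\frac1{2m}\sum_j(1+\omega_j)G^j$ is a uniform limit of elements of $\mathfrak G$.
\end{lemma}

\begin{proof}
Let $\tau-\tau_j$ be the midpoint of cell $j$. Take $\sigma=1$ and a directed path from the input to the output with $r$ edges, each of weight $r/\tau_j$. Then $\mu_\out$ is the law of a sum of $r$ independent exponential variables, with total mean $\tau_j$ and variance $\tau_j^2/r$. So $|(\mu_\out*u_\zeta)(\tau)-\alpha\zeta_j|\le M\tau/\sqrt r\le\alpha/8$ for large $r$. Together with \eqref{eq:pulse}, this gives $G^j$.

Now let the $m$ paths share their input node, and add a node with no incoming edge, which stays at rest. Add a new output node of total incoming weight $W$. It receives weight $W(1+\omega_j)/(2m)$ from the end of path $j$, and the remaining weight from the resting node. Then
\[
\dot V_\out=f(V_\out)-cw_\out+W\big(H_\omega(I,t)-V_\out\big).
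\]
The reaction terms are bounded by Lemma~\ref{lem:mild}. The Lipschitz constant of $H_\omega(I,\cdot)$ is bounded independently of $I$ and $W$. Hence $V_\out-H_\omega=O(1/W)$ uniformly on $\mathcal X$ as $W\to\infty$.
\end{proof}

With $H=\frac1{2m}\sum_jG^j$ and $\kappa=\alpha/(2m)=M\tau/(8m^2)$, we have
\begin{equation}\label{eq:cube}
H_\omega(I_\zeta,\tau)=H(I_\zeta,\tau)+\kappa\sum_j\omega_j\big(\zeta_j+e_j(\zeta)\big).
\end{equation}

\subsection{Cost across all sizes and topologies}

\begin{corollary}
The following hold as $\eta\to0$.
\begin{enumerate}
\item Fix $d\ge d_0$ and $K\ge0$. The least depth at which every network can be emulated with uniform error $\eta$ is $\eta^{-1+o(1)}$. So is the least depth for the isolated neuron alone.
\item Let $\mathcal N(\eta)$ be the least number of balls of radius $\eta$, in the supremum norm, that cover $\mathfrak G$. Then $\log\mathcal N(\eta)=\eta^{-1+o(1)}$.
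\end{enumerate}
\end{corollary}

\begin{proof}
The first claim combines Theorems~\ref{thm:main} and~\ref{thm:lower}.

For the second, $\mathcal C_q$ is a bounded subset of a normed space of dimension at most $C2^{(1+\theta)q}$. The logarithm of its covering number at radius $\eta/2$ is thus at most $C2^{(1+\theta)q}\log(1/\eta)$. Since $\theta$ is arbitrary, \eqref{eq:tail} gives the upper bound.

For $m\ge8$ there are at least $2^{m/8}$ sign vectors at pairwise Hamming distance at least $m/8$ (the Varshamov-Gilbert bound, \cite[Lemma~2.9]{Ts}). For two of them, $\omega$ and $\omega'$, evaluate \eqref{eq:cube} at $\zeta=\omega$ to get
\[
\|H_\omega-H_{\omega'}\|\ge2\kappa\cdot\frac34\cdot\frac m8=\frac{3M\tau}{128m}.
\]
Taking $m$ to be a small multiple of $1/\eta$ gives the lower bound.
\end{proof}

Thus $\eta^{-1+o(1)}$ bits are necessary and sufficient to specify the response of an arbitrary network to accuracy $\eta$, whatever surrogate is used.

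\section{Learning the response from noisy data}
\label{sec:learn}

\subsection{The data}

Let $\pi$ be any probability distribution on $\mathcal X$, where $\mathcal I$ carries the $L^1$ topology. For an unknown $G\in\mathfrak G$ we observe $n\ge2$ pairs $(X_i,y_i)$ with
\[
y_i=G(X_i)+\xi_i,\qquad X_i=(I_i,t_i)\sim\pi .
\]
The $\xi_i$ are centered Gaussian of variance $\varsigma^2\ge0$, and all $X_i$ and $\xi_i$ are independent. We write $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$. In this section constants may also depend on $\varsigma$, but not on $\pi$.

If whole trajectories are recorded, one may keep a uniformly drawn time from each. Then $\|\Psi-G\|_\pi^2$ is the expected test MSE, the quantity studied in \cite{PF}, and the upper bound below applies to it.

\subsection{Training}

Fix $\theta\in(0,1)$ and use the dictionary for $\theta'=\theta/2$. Put $q=\lceil\log_2n\rceil$ and let $\hat F$ minimize $\sum_i(y_i-F(X_i))^2$ over $F\in\mathcal C_q$. This is a convex quadratic program in at most $Cn^{1+\theta}$ variables. Let $\hat\Psi$ be the wide FNO of Proposition~\ref{prop:fno} for $\hat F$. Its hidden layers are fixed in advance, and the data determine only its projection. No information on the graph, its size or the coupling is used.

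\subsection{Results}

\begin{theorem}\label{thm:learn}
For every $\pi$ and every $G\in\mathfrak G$,
\[
\E\|\hat\Psi-G\|_\pi^2\le Cn^{-3/4+\theta}.
\]
Conversely, if $\varsigma>0$, then for each $n$ there is a distribution $\pi$ such that every estimator $\hat G$ satisfies
\[
\sup_{G\in\mathfrak G}\E\|\hat G-G\|_\pi^2\ge C^{-1}n^{-3/4}.
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
We reduce to a finite class by Maurey's sampling argument \cite{Pi}, as in convex aggregation \cite{Le}. Write $F\in\mathcal C_q$ as $\sum_{j\le q}a_jF_j$, where $F_j$ is the mean of a probability distribution on $\mathcal D_j$. Replace $F_j$ by the average of $n_j=\lceil a_j^2n^{3/4}\rceil$ draws from that distribution, all draws being independent. The resulting random function $\tilde F\in\mathcal C_q$ has mean $F$. At each point of $\mathcal X$ its variance is at most $v=(q+1)n^{-3/4}$.

All possible outcomes lie in a finite set $\mathcal H\subset\mathcal C_q$ that does not depend on $F$. Level $j$ has at most $\min\{|\mathcal D_j|^{n_j},(n_j+1)^{|\mathcal D_j|}\}$ outcomes. Both $n_j$ and $|\mathcal D_j|$ are at most $Cn^2$, and
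\[
\min\{n_j,|\mathcal D_j|\}\le1+(a_j^2n^{3/4})^{1/3}|\mathcal D_j|^{2/3}\le Cn^{1/4}2^{4\theta'j/3}.
\]
Therefore $\log|\mathcal H|\le Cn^{1/4+4\theta'/3}\log n$.

For $F\in\mathcal C_q$ put $g=F-G$, so that $\|g\|\le C_2$ for a constant $C_2$. Define
\[
\mathcal E(F)=\frac1n\sum_i\big(g(X_i)^2-2\xi_ig(X_i)\big),\qquad\mathcal Z(F)=\|g\|_\pi^2-2\mathcal E(F).
\]
Here $\mathcal E$ is the empirical squared loss minus that of $G$, so $\hat F$ minimizes it. Let $\lambda=(16\varsigma^2+3C_2^2)^{-1}$. Integrate over the noise and use $e^{-x}\le1-2x/3$ on $[0,2/3]$ to get
\[
\E\,e^{-2\lambda g(X_1)^2+4\lambda\xi_1g(X_1)}\le\E\,e^{-\frac32\lambda g(X_1)^2}\le1-\lambda\|g\|_\pi^2 .
\]
Hence $\E e^{\lambda n\mathcal Z(F)}\le1$ for every fixed $F$. Jensen's inequality gives $\E\max_{\mathcal H}\mathcal Z\le\log|\mathcal H|/(\lambda n)$.

For fixed data, the mean of $\mathcal Z(\tilde F)$ over the random draws is
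\[
\mathcal Z(F)+\int\operatorname{Var}\tilde F\,d\pi-\frac2n\sum_i\operatorname{Var}\tilde F(X_i)\ge\mathcal Z(F)-2v .
\]
So $\sup_{\mathcal C_q}\mathcal Z\le\max_{\mathcal H}\mathcal Z+2v$. Since $\|\hat F-G\|_\pi^2=\mathcal Z(\hat F)+2\mathcal E(\hat F)$ and $\mathcal E(\hat F)\le\mathcal E(G_{\le q})$,
\[
\E\|\hat F-G\|_\pi^2\le\frac{\log|\mathcal H|}{\lambda n}+2v+2\|G_{\le q}-G\|_\pi^2\le Cn^{-3/4+\theta}.
\]
The last step uses \eqref{eq:tail} and $\theta'<1/2$. Finally, $\|\hat\Psi-\hat F\|\le1/n$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We follow Assouad's method \cite[Ch.~2]{Ts}. Let $\pi$ be the law of $(I_\zeta,\tau)$ with $\zeta$ uniform on $\{\pm1\}^m$. The coordinates $\zeta_j$ are orthonormal in $L^2(\pi)$. Draw $\omega$ uniformly from $\{\pm1\}^m$ and generate the data from $H_\omega$.

By \eqref{eq:cube}, flipping $\omega_j$ changes the regression function by at most $5\kappa/2$. The Kullback-Leibler divergence between the two laws of the data is then at most $25n\kappa^2/(8\varsigma^2)$. This is at most $1/2$ for $m=\lceil Cn^{1/4}\rceil$. By Pinsker's inequality their total variation distance is at most $1/2$. Any guess of $\omega_j$ is therefore wrong with probability at least $1/4$. Apply this to the sign of $\langle\hat G-H,\zeta_j\rangle_\pi$. Bessel's inequality gives
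\[
\E\Big\|\hat G-H-\kappa\sum_j\omega_j\zeta_j\Big\|_\pi^2\ge\sum_j\E\big(\langle\hat G-H,\zeta_j\rangle_\pi-\kappa\omega_j\big)^2\ge\frac{m\kappa^2}4 .
\]
Also $\E\|\sum_j\omega_je_j\|_\pi^2=\sum_j\|e_j\|_\pi^2\le m/16$. The inequality $\|g-g'\|_\pi^2\ge\frac12\|g\|_\pi^2-\|g'\|_\pi^2$ now yields
\[
\E\|\hat G-H_\omega\|_\pi^2\ge\frac{m\kappa^2}{16}=\frac{M^2\tau^2}{1024\,m^3}\ge C^{-1}n^{-3/4}.
\]
So the risk is at least this large at some $H_\omega$. By Lemma~\ref{lem:lines}, that function is a uniform limit of responses. The Gaussian likelihoods converge along the approximating sequence, and Fatou's lemma transfers the bound to the supremum over $\mathfrak G$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

The size independence observed in \cite{PF} holds on every graph, at every coupling strength and for all bounded currents. Its cause is that diffusion only averages and delays signals, so the Volterra kernels of the response have bounded total variation however large or stiff the network is. The resulting exponents, $1$ for the size of the FNO and $3/4$ for learning from noisy point observations, are optimal.

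These results are asymptotic. The constants grow very quickly with $T$ and $1/\theta$, so the bounds do not predict the error of a particular trained model. We treat the FNO in continuous time, and train it by constrained least squares rather than by gradient descent on all layers. The lower bounds use pulse trains, and those on covering numbers and learning also use weighted directed graphs. Faster rates may hold for single square waves or for particular random graphs. Natural next steps are to allow feedback to the input node and to treat noise that acts inside the dynamics.

\begin{appendices}

\section{Volterra Expansion around a Trajectory}
\label{app:volterra}

We prove Proposition~\ref{prop:volterra}. Let $\mathcal B$ be the space of continuous functions on $\mathcal V\times[0,T]$, with the supremum norm and the pointwise product. Let $V^0$ and $V^0+Y$ be the potentials driven by $u^0$ and $u^0+h$. Subtract the two equations \eqref{eq:mild} and expand the cubic $f$ around $V^0$. This gives
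\begin{equation}\label{eq:Y}
Y=\mathcal Sh+\mathcal A_1Y+\mathcal A_2(Y^2)+\mathcal A_3(Y^3),
\end{equation}
where $(\mathcal Sh)_i(t)=\int_{[0,t]}h(t-s)\,\mu_i(ds)$ and
\[
(\mathcal A_mY)_i(t)=\sum_j\int_0^tP_{ij}(t-s)\Big[\frac{f^{(m)}(V_j^0(s))}{m!}Y_j(s)-\mathbf 1_{\{m=1\}}\,c\epsilon\int_0^se^{-\epsilon\gamma(s-s')}Y_j(s')\,ds'\Big]ds .
\]
The measures $\mu_i$ have no atoms outside $0$, so $\mathcal S$ maps $C([0,T])$ into $\mathcal B$, with norm at most $1$. Because $P$ is stochastic,
\begin{equation}\label{eq:causal}
|(\mathcal A_mY)_i(t)|\le\Lambda\int_0^t\max_j\sup_{s'\le s}|Y_j(s')|\,ds .
\end{equation}
Hence $\|\mathcal A_m\|\le\Lambda T$ and $\|\mathcal A_1^n\|\le(\Lambda T)^n/n!$. The inverse $\mathcal R=(1-\mathcal A_1)^{-1}$ therefore exists, and $\mathcal{RS}$, $\mathcal{RA}_2$ and $\mathcal{RA}_3$ have norm at most
\[
\Gamma=(1+\Lambda T)e^{\Lambda T}.
\]

Let $\mathcal T:C([0,T]^k)\to\mathcal B$ be bounded and linear. By the Riesz theorem, at each point $(i,t)$ it is given by a measure of total variation at most $\|\mathcal T\|$. Given a second operator $\mathcal T':C([0,T]^{k'})\to\mathcal B$, define $(\mathcal T\odot\mathcal T')g$ at $(i,t)$ by integrating $g\in C([0,T]^{k+k'})$ against the product of the two measures. The result is bounded by $\|\mathcal T\|\|\mathcal T'\|\|g\|$, and
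\[
(\mathcal T\odot\mathcal T')(g_1\otimes g_2)=(\mathcal Tg_1)(\mathcal T'g_2).
\]
Such products span a dense subspace, by the Stone-Weierstrass theorem. So $\mathcal T\odot\mathcal T'$ maps into $\mathcal B$, with norm at most $\|\mathcal T\|\|\mathcal T'\|$.

Define $\mathcal T_k:C([0,T]^k)\to\mathcal B$ by $\mathcal T_1=\mathcal{RS}$ and, for $k\ge2$,
\[
\mathcal T_k=\mathcal{RA}_2\sum_{k_1+k_2=k}\mathcal T_{k_1}\odot\mathcal T_{k_2}+\mathcal{RA}_3\sum_{k_1+k_2+k_3=k}\mathcal T_{k_1}\odot\mathcal T_{k_2}\odot\mathcal T_{k_3},
\]
with all $k_i\ge1$. Put $\rho=1/(16\Gamma^2)$ and $y_n=\sum_{k\le n}\|\mathcal T_k\|\rho^k$. Then $y_0=0$ and $y_{n+1}\le\Gamma(\rho+y_n^2+y_n^3)$. If $y_n\le1/(8\Gamma)$, then
\[
y_{n+1}\le\frac1{16\Gamma}+\frac1{32\Gamma}\le\frac1{8\Gamma}.
\]
By induction $\sum_k\|\mathcal T_k\|\rho^k\le1$.

For $\|h\|\le\rho$ the series $\sum_k\mathcal T_k(h^{\otimes k})$ thus converges absolutely in $\mathcal B$. Multiplying out its square and cube shows that it solves \eqref{eq:Y}. By \eqref{eq:causal} and Gronwall's inequality, \eqref{eq:Y} has at most one solution in $\mathcal B$. So the sum equals $Y$. The measures $\nu_k$ that represent $\mathcal T_k$ at $(\out,T)$ have the required properties. \qed

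\section{Construction of the Neural Operator}
\label{app:fno}

We prove Proposition~\ref{prop:fno}. We use the following result \cite[Proposition~III.3 and Theorem~III.8]{EPGB}. For $r\ge2$ and $0<\varrho<1/2$, ReLU networks of width at most $9$ and depth $O(\log^2(1/\varrho)+\log r)$ approximate the product on $[-r,r]^2$ and the cosine on $[-r,r]$ with uniform error $\varrho$.

\paragraph{Reduction to monomials.}
Call \emph{monomials} the real and imaginary parts of
\begin{equation}\label{eq:mono}
\chi_p(x)\prod_{i=1}^k\frac{\hat x(m_i)-\widehat{x^p}(m_i)}{4MT},\qquad p\le Q,\quad|\bl|\le q,\quad|m_i|<2^{l_i+1}.
\end{equation}
By \eqref{eq:words}, their number is
\[
N_q\le2Q\sum_{|\bl|\le q}4^k2^{|\bl|}\le4Q\,2^{(1+\theta)q}.
\]
Each fraction in \eqref{eq:mono} has modulus at most $1/2$, and $k\le q$.

Expand the factors of \eqref{eq:atom} in Fourier series. This writes each element of $\mathcal D_j$, $j\le q$, as a real linear combination of monomials, with coefficients of modulus at most $(4MT/C_0)^k2^j$. So every $F\in\mathcal C_q$ is such a combination, and the moduli of its coefficients add up to at most $2^{Cq}$. It is therefore enough to compute each monomial with error $C\varrho$, where $\varrho=2^{-C'q}$ and $C'$ is a large constant.

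\paragraph{Computing one monomial.}
A real function $g$ can be stored in two channels, as $\mathrm{ReLU}(g)$ and $\mathrm{ReLU}(-g)$, and copied from layer to layer. In this way we keep $I(t)$ and $t$ available. The matrices $W_\ell$ can run any pointwise ReLU network, and the mode $k=0$ computes the mean of a stored function over $[0,T]$.

Let $\Omega=2\pi/(3T)$. On $[-T,2T]$ we have $U(t')=\int_0^TI(s)\mathbf 1_{\{s\le t'\le2T-s\}}\,ds$. Integrating against $e^{-\mathrm i\Omega mt'}$ gives the Fourier coefficients of the history of $(I,t)$:
\[
\hat x(m)=e^{\mathrm i\Omega m(t-2T)}\int_0^TI(s)g_m(s)\,ds,\qquad
g_m(s)=\frac{\sin(\Omega m(T-s))}{\pi m},\quad g_0(s)=\frac{2(T-s)}{3T}.
\]
This formula involves one mean and a bounded number of products and cosines, with arguments of size at most $C2^q$ for the indices $m$ that we need. So $\hat x(m)$ is computed with error $C\varrho$ in depth $Cq^2$. The number of channels used is an absolute constant.

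To obtain $\chi_p(x)$, compute the terms of $D(x-x^{p'})$ one after another, for $p'=1,\dots,p$. Keep a running sum, together with the current and the previous maximum in \eqref{eq:chi}. This takes at most $4n_0Q\le C$ evaluations of Fourier coefficients, which reuse the same channels. Absolute values, minima and maxima are exact ReLU operations. The result lies in $[0,1]$ and has error at most $C\varrho$.

Finally, compute the $k$ fractions in \eqref{eq:mono} one at a time, and multiply each into a running complex product. For $C'$ large the computed fractions have modulus at most $3/4$. The running product then stays in the unit disc, and its errors satisfy $\mathrm{err}_{i+1}\le\frac34\mathrm{err}_i+C\varrho$. So one monomial is computed with error $C\varrho$ by a block of depth $Cq^3$ and absolutely bounded width. The block does not depend on $F$.

\paragraph{Assembly.}
Let $d_0$ be the width of a block plus two channels for a running total. Run $\lfloor d/d_0\rfloor$ blocks side by side, add their outputs to the total with the coefficients of $F$, and repeat until all monomials are used. The depth is at most $Cq^3(1+N_q/d)$, and there are at most $Cq^3N_q$ nonzero parameters. If $d\ge d_0N_q$, all blocks run at once and the projection forms the weighted sum. \qed

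\end{appendices}

\end{document}
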